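\documentclass[reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PGL}{\mathrm{PGL}_2(\C)}
\newcommand{\Pos}{\mathrm{Pos}}
\newcommand{\Res}{\mathrm{Res}}
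\newcommand{\Kt}{\mathrm{K3}}

\title[Moduli of hyperkähler families over rational curves]{Moduli spaces of families of hyperkähler manifolds over rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the moduli spaces of marked non-trivial families of hyperkähler manifolds over rational curves are Hausdorff, for every deformation type. This answers a question left open by Greb and Schwald \cite{GS}, who treated $\Kt$ surfaces. We deduce that unmarked families of any degree have a Hausdorff coarse moduli space, and we show that the marked spaces are Kobayashi hyperbolic away from multiple covers. Finally, we show that the connected components of the marked spaces are Stein in the case of $\Kt$ surfaces, whereas for fourfolds of $\Kt^{[2]}$-type the component of the twistor families is not.
\end{abstract}

\maketitle

\section{Introduction}

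Let $M$ be a connected component of the moduli space of $\Lambda$-marked hyperkähler manifolds, and let $\cP:M\to D$ be its period map. In the absence of a polarization, this moduli theory has two well-known defects. The manifold $M$ is in general not Hausdorff, and the group $\Gamma\subset \mathrm{O}(\Lambda)$ of changes of marking preserving $M$ does not in general act properly on $D$.

Greb and Schwald \cite{GS} discovered that, for $\Kt$ surfaces, these defects can disappear when one classifies \emph{families over $\PP^1$}, such as twistor families, instead of single surfaces. They consider marked \emph{embedded} families, that is, families whose period map is an embedding $\PP^1\to D$, and prove that these have a Hausdorff moduli space. For families lying over the component of the cycle space which contains the twistor conics, they also divide by $\Gamma$ and obtain a coarse moduli space of unmarked families.

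For hyperkähler manifolds of higher dimension, their construction still yields coarse moduli spaces of marked embedded families. Their proof of the Hausdorff property, however, rests on the Burns--Rapoport description \cite{BR} of marked $\Kt$ surfaces. They leave the following open \cite[\S1.2.2]{GS}.

\begin{ques}\label{question}
Are the moduli spaces of marked embedded families of hyperkähler manifolds Hausdorff in every dimension?
\end{ques}

We answer this question for all families over $\PP^1$, embedded or not. The \emph{degree} of a marked family over $\PP^1$ is the degree of its period map in $\PP(\Lambda_\C)$; it vanishes only for trivial families. For $d>0$, let $\cM_d$ be the space of marked families over $\PP^1$ of degree $d$ with fibers in $M$ (Section \ref{sec lifts}). We set
\[ \cN_d:=\cM_d/\PGL,\qquad \cF_d:=\cN_d/\Gamma .\]
The spaces of Question \ref{question} are disjoint unions of open subsets of the $\cN_d$. Our main result is the following.

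\begin{thm}[= Theorem \ref{thm moduli}]\label{intro moduli}
For every deformation type of hyperkähler manifolds and every $d>0$, the space $\cM_d$ is a Hausdorff complex manifold on which $\PGL\times\Gamma$ acts properly. The quotients $\cN_d$ and $\cF_d$ are Hausdorff normal complex spaces. They are the coarse moduli spaces of marked and unmarked families of degree $d$ over smooth rational curves.
\end{thm}

No assumption is made on the second Betti number. For $d>2$, the statement on $\cF_d$ goes beyond \cite{GS} already for $\Kt$ surfaces. The underlying separation result holds over compact curves of any genus (Theorem \ref{thm hausdorff}).

The proof goes as follows. By the Global Torelli theorem and the work of Amerik and Verbitsky \cite{AV}, a point of $M$ is determined by its period and by a sign attached to each MBM class of type $(1,1)$. Such signs are used by Philippe \cite{Phi} to construct families over curves. Given two families with the same period map, we count the points of the base at which a given class receives two different signs. This number is invariant under deformation, so two distinct families cannot have a common small deformation.

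\medskip

We next study holomorphic functions on these spaces. Let $\cN_d^*\subset\cN_d$ be the open set of families whose period map is birational onto its image. It contains all embedded families.

\begin{thm}[= Theorem \ref{thm hyp}]\label{intro hyp}
For every deformation type and every $d>0$, the manifold $\cN_d^*$ is Kobayashi hyperbolic.
\end{thm}

So far, higher-dimensional manifolds behave like $\Kt$ surfaces. The difference appears when one asks for holomorphic convexity.

\begin{thm}[Theorem \ref{thm K3} + Theorem \ref{thm K32}]\label{intro stein}\leavevmode
\begin{enumerate}
\item For $\Kt$ surfaces, every connected component of $\cM_d$ and of $\cN_d$ is Stein, for all $d>0$.
\item For fourfolds of $\Kt^{[2]}$-type, the components of $\cM_2$ and of $\cN_2$ containing the twistor families are not Stein.
\end{enumerate}
\end{thm}

For the space of deformations of a twistor conic inside $D$, properness of the action, hyperbolicity and the Stein property are known from the theory of flag domains \cite{FHW}; see also \cite{Huc}. To treat curves of any degree, we use the trace functions of the intersection method of Barlet--Koziarz \cite{BK} and Huckleberry--Wolf \cite{HW}, together with resultants that detect bubbling. The passage from curves in $D$ to actual families depends on which systems of signs come from Kähler cones. For $\Kt$ surfaces, the only obstructions are linear relations among three roots, and these cut out hypersurfaces in the space of curves. For the $\Kt^{[2]}$-type, we exhibit a relation among six MBM classes which cuts out a subset of codimension four. We do not decide the Stein property for the other deformation types, nor for the unmarked spaces $\cF_d$.

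\section{Preliminaries}

\subsection{Periods and Kähler cones}

A \emph{hyperkähler manifold} is a simply connected compact Kähler manifold whose space of holomorphic $2$-forms is spanned by a symplectic form. We fix a lattice $(\Lambda,q)$ of signature $(3,p)$ and a connected component $M$ of the moduli space of $\Lambda$-marked hyperkähler manifolds. We write $q(v):=q(v,v)$. The period domain is
\[ D:=\{[\sigma]\in\PP(\Lambda_\C)\mid q(\sigma)=0,\ q(\sigma,\overline\sigma)>0\}. \]
For $x=[\sigma]\in D$, let $\Pi_x$ be the positive plane spanned by $\mathrm{Re}\,\sigma$ and $\mathrm{Im}\,\sigma$. Its orthogonal complement $x^\perp\subset\Lambda_\R$ has signature $(1,p)$. For $v\in\Lambda_\R$, we put $D_v:=\{x\in D\mid v\in x^\perp\}$. The Kähler cone of $m\in M$ is denoted by $K(m)\subset\cP(m)^\perp$.

The next statement combines the surjectivity of the period map \cite{Huy}, the Global Torelli theorem \cite{Ver}, \cite[\S4 and Theorem 5.16]{Mar11}, and \cite[Theorems 1.17 and 1.19]{AV}.

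\begin{thm}\label{thm torelli}
The period map $\cP:M\to D$ is a surjective local biholomorphism. There are a component $\Pos_x$ of the set of positive vectors of $x^\perp$, depending continuously on $x$, and a set $\Delta=-\Delta\subset\Lambda$ of primitive negative vectors, with the following property. Put $\Delta_x:=\Delta\cap x^\perp$. Then $m\mapsto K(m)$ is a bijection from $\cP^{-1}(x)$ onto the set of connected components of
\[ \Pos_x\setminus\bigcup_{\delta\in\Delta_x}\delta^\perp .\]
\end{thm}

The elements of $\Delta$ are the primitive \emph{MBM classes}, the hyperplanes $\delta^\perp$ are the \emph{walls}, and the components are the \emph{chambers}. For $\Kt$ surfaces, $\Delta$ is the set of \emph{roots}, that is, of vectors of square $-2$. For the $\Kt^{[2]}$-type, one has (\cite{HT,Mon}, see also \cite[\S5]{AV2})
\begin{equation}\label{eq mbm}
\Delta=\{\delta\in\Lambda\mid q(\delta)=-2\}\cup\{\delta\in\Lambda\mid q(\delta)=-10,\ q(\delta,\Lambda)\subset2\Z\}.
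\end{equation}

We will use two standard facts.
\begin{itemize}
\item \emph{Stability} \cite{KS}. The set of pairs $(m,\kappa)$ with $\kappa\in K(m)$ is open in the vector bundle over $M$ with fibers $\cP(m)^\perp$.
\item \emph{Finiteness}. Assume that $q$ is bounded on $\Delta$, and fix a compact set of positive $3$-planes. Then only finitely many $\delta\in\Delta$ are orthogonal to one of these planes. Indeed, $-q$ is uniformly positive definite on their orthogonal complements.
\end{itemize}
Finiteness will be applied only to $\Kt$ surfaces and to the $\Kt^{[2]}$-type.

\subsection{Signs}

\begin{df}
Let $m\in M$ and $\delta\in\Delta_{\cP(m)}$. We denote by $\eps_\delta(m)\in\{\pm1\}$ the sign of $q(\delta,\cdot)$ on $K(m)$. The odd function $\delta\mapsto\eps_\delta(m)$ is the \emph{sign function} of $m$, or of the chamber $K(m)$.
\end{df}

\begin{lem}\label{lem signs}\leavevmode
\begin{enumerate}
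\item For $\delta\in\Delta$, the function $\eps_\delta$ is locally constant on $\cP^{-1}(D_\delta)$.
\item Two points of $M$ with the same period and the same sign function are equal.
\item Assume that $q$ is bounded on $\Delta$. Let $T$ be a manifold and let $u,v:T\to M$ be continuous with $\cP\circ u=\cP\circ v$. Then every point of $T$ has a neighborhood on which the signs of $u$ and $v$ agree for all $\delta$ outside a fixed finite set.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows from stability. If $m$ and $m'$ have the same period and the same signs, a segment from $K(m)$ to $K(m')$ stays in the positive cone and meets no wall. Hence $K(m)=K(m')$, which gives the second assertion.

For the third, work on a small compact neighborhood of the given point. By stability, there are classes $\kappa(t)\in K(u(t))$ and $\kappa'(t)\in K(v(t))$ depending continuously on $t$. If $\eps_\delta(u(t))\neq\eps_\delta(v(t))$, then $\delta$ is orthogonal to the positive $3$-plane spanned by $\Pi_{\cP(u(t))}$ and a point of the segment $[\kappa(t),\kappa'(t)]$. These planes form a compact set, so finiteness applies.
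\end{proof}

\subsection{Marked families}

A \emph{lift} of a holomorphic map $f:T\to D$ is a continuous map $u:T\to M$ with $\cP\circ u=f$. It is automatically holomorphic. The following consequence of \cite[Theorem 1.1]{Mar21} lets us replace families by lifts.

\begin{thm}[Markman]\label{thm markman}
There is a marked family over $M$ whose classifying map is the identity. Every marked family with fibers in $M$ over a simply connected base is isomorphic to its pullback under the classifying map.
\end{thm}

We also need the existence of lifts over curves. It is due to Greb and Schwald for $\Kt$ surfaces and compact curves, and to Philippe in general.

\begin{thm}[{\cite[Theorem 4.4]{GS}, \cite[Theorem 4.1]{Phi}}]\label{thm lift}
Every holomorphic map from a connected smooth curve to $D$ has a lift.
\end{thm}

\section{The space of lifts}\label{sec lifts}

Let $\pi:\cC\to B$ be a proper holomorphic submersion of complex spaces whose fibers $C_b$ are connected curves. Let $F:\cC\to D$ be a holomorphic map such that $F^*\mathcal O(1)$ has degree $d>0$ on every fiber. The lifts of $F$ over the open sets $\pi^{-1}(U)$ form a sheaf of sets on $B$. We denote its étale space by $L(F)\to B$.

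A lift of $F|_{C_b}$ extends to a neighborhood of $C_b$ by \cite[II, Théorème 3.3.1]{God}. Two extensions agree near $C_b$, because $\cP$ is a local homeomorphism. As $\pi$ is proper, the fiber of $L(F)$ over $b$ is therefore the set of lifts of $F|_{C_b}$. In this section we prove the following.

\begin{thm}\label{thm hausdorff}
The space $L(F)$ is Hausdorff.
\end{thm}

\subsection{Counting changes of sign}

Let $u$ and $v$ be two lifts of $F|_{C_b}$. A class $\delta\in\Delta$ defines a section $q(\delta,F)$ of $F^*\mathcal O(1)$ with zero set $F^{-1}(D_\delta)$.

\begin{df}\label{def e}
If $q(\delta,F)$ is not identically zero on $C_b$, let $e_\delta(u,v)$ be the number of its zeros $z\in C_b$, counted with multiplicity, such that $\eps_\delta(u(z))\neq\eps_\delta(v(z))$.

If it is identically zero, then $\eps_\delta\circ u$ and $\eps_\delta\circ v$ are constant on $C_b$ by Lemma \ref{lem signs}(1). We put $e_\delta(u,v):=0$ if they agree and $e_\delta(u,v):=d$ otherwise.
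\end{df}

\begin{lem}\label{lem e}
Let $u$ and $v$ be lifts of $F$ over $\pi^{-1}(U)$. Then $b\mapsto e_\delta(u|_{C_b},v|_{C_b})$ is locally constant on $U$.
\end{lem}

\begin{proof}
Write the zero set of $q(\delta,F)$ in $\pi^{-1}(U)$ as $Z'\sqcup Z''$, where the two signs differ on $Z'$ and agree on $Z''$. Both sets are closed by Lemma \ref{lem signs}(1). Fix $b\in U$.

Suppose first that $q(\delta,F)$ has finitely many zeros on $C_b$. Choose small disjoint neighborhoods of them in $\cC$, each meeting only one of $Z'$ and $Z''$. By properness, these contain all the zeros on nearby fibers. By Rouché's theorem, the number of zeros in each neighborhood is locally constant.

Suppose now that $q(\delta,F)$ vanishes on $C_b$. Then $C_b$ is contained in one of $Z'$ and $Z''$. The other set is closed and misses $C_b$, so it misses all nearby fibers. Our function is thus identically $d$, or identically $0$, near $b$.
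\end{proof}

\begin{proof}[Proof of Theorem \ref{thm hausdorff}]
As $B$ is Hausdorff, it suffices to separate two distinct points above the same $b\in B$. Represent them by lifts $u$ and $v$ over $\pi^{-1}(U)$. By Lemma \ref{lem signs}(2), some $\delta$ receives different signs at some point of $C_b$. Since $d>0$, this gives $e_\delta(u|_{C_b},v|_{C_b})>0$. By Lemma \ref{lem e}, the same holds over all of $U$ after shrinking. The sections $u$ and $v$ of $L(F)$ then have disjoint open images.
\end{proof}

\subsection{Families over the projective line}

Let $\cH_d$ be the space of holomorphic maps $\PP^1\to D$ of degree $d>0$. It is an open set of maps from $\PP^1$ to a smooth quadric. The quadric is homogeneous, so $\cH_d$ is a manifold.

\begin{df}
We put $\cM_d:=L(F)$, where $F:\cH_d\times\PP^1\to D$ is the evaluation map. We denote the projection by $\rho:\cM_d\to\cH_d$.
\end{df}

By Theorem \ref{thm markman}, the points of $\cM_d$ are the isomorphism classes of marked families over $\PP^1$ of degree $d$ with fibers in $M$. By Theorems \ref{thm hausdorff} and \ref{thm lift}, $\cM_d$ is a Hausdorff complex manifold and $\rho$ is a surjective local biholomorphism. The groups $\PGL$ and $\Gamma$ act by reparametrization and by change of marking, and $\rho$ is equivariant.

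\section{Rational curves in the period domain}

\subsection{Coarse moduli spaces}

Recall that the period domain of a real quadratic space of signature $(2,r)$ is the disjoint union of two bounded symmetric domains, which are points if $r=0$. This applies to $D_\alpha$ whenever $\alpha\in\Lambda_\R$ is positive.

\begin{lem}\label{lem span}
Let $f\in\cH_d$. The image of $f$ is not contained in $D_v$ for any non-zero $v\in\Lambda_\R$ with $q(v)\geqslant0$. Consequently, the real span of the planes $\Pi_{f(z)}$ contains a positive $3$-plane.
\end{lem}

\begin{proof}
If $q(v)>0$, then $D_v$ contains no compact curve. If $q(v)=0$, the projection from $[v]$ maps $D_v$ to the period domain of $v^\perp/\R v$, a space of signature $(2,p-1)$. An irreducible compact curve in $D_v$ would be contracted, so it would be a line through $[v]$. This is impossible because $[v]\notin D$. Hence the orthogonal complement of the span is negative definite, which gives the last assertion.
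\end{proof}

\begin{prop}\label{prop proper}
The group $\PGL\times\Gamma$ acts properly on $\cH_d$.
\end{prop}

\begin{proof}
Suppose that $f_n\to f$ and $f_n':=\gamma_n\circ f_n\circ g_n\to f'$ in $\cH_d$, with $\gamma_n\in\Gamma$ and $g_n\in\PGL$. We must extract a convergent subsequence of $(g_n,\gamma_n)$.

Let $\Sigma(f)$ be the compact set of vectors of square $1$ lying in one of the planes $\Pi_{f(z)}$. The sets $\gamma_n\Sigma(f_n)=\Sigma(f_n')$ are uniformly bounded. By Lemma \ref{lem span}, some linear combinations $w_1,w_2,w_3$ of elements of $\Sigma(f)$ span a positive $3$-plane. The same combinations of nearby elements of $\Sigma(f_n)$ are vectors $w_{i,n}\to w_i$ such that $\gamma_nw_{i,n}$ is bounded. Along a subsequence, the $\gamma_nw_{i,n}$ converge to three vectors with the same Gram matrix as the $w_i$.

Thus the $\gamma_n$ map a convergent sequence of positive $3$-planes to another one. The group $\mathrm O(\Lambda_\R)$ acts properly on the space of positive $3$-planes, and $\Gamma$ is discrete. We may therefore assume that $\gamma_n$ is constant.

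If $(g_n)$ had no convergent subsequence in $\PGL$, then a subsequence would converge to a constant map on the complement of a point. Then $f'$ would be constant, which contradicts $d>0$.
\end{proof}

\begin{thm}\label{thm moduli}
The space $\cM_d$ is a Hausdorff complex manifold on which $\PGL\times\Gamma$ acts properly. The quotients $\cN_d$ and $\cF_d$ are Hausdorff normal complex spaces. They are the coarse moduli spaces of marked and unmarked families of degree $d$ over smooth rational curves.
\end{thm}

\begin{proof}
The manifold $\cM_d$ is Hausdorff and maps equivariantly to $\cH_d$, so the action is proper by Proposition \ref{prop proper}. The stabilizers are compact complex subgroups of $\PGL\times\Gamma$, hence finite. By \cite{Hol}, the two quotients are Hausdorff complex spaces, locally isomorphic to quotients of manifolds by finite groups.

Since $\PP^1$ is simply connected, every family of the given deformation type over $\PP^1$ has a marking with fibers in $M$. Two such markings differ by an element of $\Gamma$. The points of $\cN_d$ and $\cF_d$ are thus the required isomorphism classes.

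Consider a family over a $\PP^1$-bundle with base $T$. Locally on $T$, we trivialize the bundle and, in the unmarked case, choose a marking. This gives holomorphic maps to $\cM_d$, which glue to a holomorphic map from $T$ to the relevant quotient. Conversely, $\cM_d\times\PP^1$ carries a tautological marked family by Theorem \ref{thm markman}. Any other complex space receiving natural classifying maps therefore receives an invariant holomorphic map from $\cM_d$. This map factors uniquely through the quotient.
\end{proof}

Embedded families form an open subset of $\cN_d$, so Question \ref{question} has a positive answer.

\begin{rmk}
If the fibers have dimension $2n$, the canonical bundle of the total space is the pullback of $\mathcal O_{\PP^1}(-2-nd)$. The fibration is thus given by the anticanonical system. The points of $\cF_d$ therefore also classify the total spaces up to biholomorphism.
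\end{rmk}

\subsection{Traces and hyperbolicity}

Let $\alpha\in\Lambda_\R$ be positive, and put
\[ D_\alpha^+:=\{x\in D_\alpha\mid\alpha\in\Pos_x\},\qquad\text{so that}\qquad D_\alpha=D_\alpha^+\sqcup D_{-\alpha}^+ .\]
For $f\in\cH_d$, the divisor $f^*D_\alpha$ is well defined by Lemma \ref{lem span}. It splits as
\[ f^*D_\alpha=\fa_\alpha(f)+\fa_{-\alpha}(f), \]
where $\fa_\alpha(f)$ is the part mapped to $D_\alpha^+$. The two parts have disjoint supports. Since $\Pos_x$ is continuous in $x$, Rouché's theorem shows that $\fa_\alpha(f)$ is continuous in $(\alpha,f)$. The set of positive vectors is connected, so $\fa_\alpha(f)$ and $\fa_{-\alpha}(f)$ have the same degree $k$. In particular, $d=2k$ is even whenever $\cH_d\neq\emptyset$.

For a holomorphic function $\varphi$ on $D_\alpha^+$, consider the trace
\[ T_{\alpha,\varphi}(f):=\sum_{z\in\fa_\alpha(f)}\varphi(f(z)), \]
where points are repeated according to their multiplicity. This function on $\cH_d$ is $\PGL$-invariant. It is holomorphic, as one sees by extending $\varphi$ locally to $D$ and writing the sum as a sum of residues.

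\begin{thm}\label{thm hyp}
The manifold $\cN_d^*$ is Kobayashi hyperbolic.
\end{thm}

\begin{proof}
Let $\cH_d^*\subset\cH_d$ be the open set of maps which are birational onto their image. The group $\PGL$ acts freely and properly on it, and $\cN_d^*\to\cH_d^*/\PGL$ is a local biholomorphism of Hausdorff manifolds.

If $\varphi$ is bounded, so is $T_{\alpha,\varphi}$. Let $\varphi$ range over the polynomials in a bounded realization of $D_\alpha^+$. The numbers $T_{\alpha,\varphi}(f)$ then determine the finite set $f(\PP^1)\cap D_\alpha^+$. The sets $D_\alpha^+$ cover $D$, so the bounded traces determine the curve $f(\PP^1)$. They thus separate the points of $\cH_d^*/\PGL$, and this manifold is hyperbolic. Finally, a complex manifold with a holomorphic map with discrete fibers to a hyperbolic manifold is hyperbolic \cite[\S3.2]{Kob}.
\end{proof}

\begin{rmk}
Multiple covers must be excluded. Pulling back a twistor family by the maps $z\mapsto z^3+tz$, for $t\in\C$, gives an entire curve in $\cN_6$. It is not constant, because the branch values move.
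\end{rmk}

\subsection{Holomorphic convexity}

Let $V_d$ be the space of binary forms of degree $d$. We will use Snow's theorem \cite{Sno}: if a reductive complex Lie group acts on a Stein space with closed orbits, then the orbit space is Stein.

\begin{prop}\label{prop H stein}
The manifold $\cH_d$ is Stein.
\end{prop}

\begin{proof}
The manifold $\cH_d$ is the quotient by $\C^*$ of
\[ \widehat\cH_d:=\{\sigma\in\Lambda_\C\otimes V_d\mid q(\sigma)=0,\ \ q(\sigma(\zeta),\overline{\sigma(\zeta)})>0\text{ for all }\zeta\in\C^2\setminus\{0\}\}. \]
Linear forms separate the points of $\widehat\cH_d$. By Snow's theorem, it suffices to show that $\widehat\cH_d$ is holomorphically convex.

Let $\alpha$ be positive and let $\sigma\in\widehat\cH_d$ lie above $f$. Write $q(\alpha,\sigma)=AA'$, where $A,A'\in V_k$ have divisors $\fa_\alpha(f)$ and $\fa_{-\alpha}(f)$. The two factors have the same degree, so the resultant
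\[ R_\alpha(\sigma):=\Res(A,A') \]
is unchanged when $(A,A')$ is replaced by $(\lambda A,\lambda^{-1}A')$. It vanishes nowhere and is continuous in $(\alpha,\sigma)$. It is holomorphic in $\sigma$, because a factorization into coprime forms deforms holomorphically with the product.

Let $(\sigma_n)$ be a sequence in the holomorphic hull of a compact set $K\subset\widehat\cH_d$, with associated maps $f_n$. It is bounded, so we may assume that $\sigma_n\to\sigma$ in $\Lambda_\C\otimes V_d$. We have to show that $\sigma\in\widehat\cH_d$. Applying the definition of the hull to $1/R_\alpha$ gives
\[ |R_\alpha(\sigma_n)|\geqslant\min_K|R_\alpha|>0. \]
Normalize the factors of $q(\alpha,\sigma_n)$ by $\|A\|=1$. When $\alpha$ ranges over a compact set of positive vectors and $n$ varies, the pairs $(A,A')$ stay in a compact subset of $\{\Res\neq0\}$. This has two consequences.
\begin{itemize}
\item[(a)] For every positive $\alpha$, the form $q(\alpha,\sigma)$ is not zero.
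\item[(b)] Let $\mathbb S$ be the unit sphere of a positive $3$-plane. There is $r>0$ such that the supports of $\fa_\alpha(f_n)$ and $\fa_{-\alpha}(f_n)$ are at spherical distance at least $2r$, for all $n$ and all $\alpha\in\mathbb S$.
\end{itemize}

Suppose that $\sigma$ vanishes at $z_0\in\PP^1$, and let $\mathbb D$ be the open disk of radius $r$ around $z_0$. By (a), Hurwitz's theorem and the compactness of $\mathbb S$, we can fix $n$ such that $q(\alpha,\sigma_n)$ has a zero in $\mathbb D$ for every $\alpha\in\mathbb S$. Let $\mathbb S_+\subset\mathbb S$ be the open set of those $\alpha$ for which $\fa_\alpha(f_n)$ meets $\mathbb D$. Then $\mathbb S=\mathbb S_+\cup(-\mathbb S_+)$, and the union is disjoint by (b). This contradicts the connectedness of $\mathbb S$.

So $\sigma$ defines a map $f$ from $\PP^1$ to the closure of $D$, and $f_n\to f$ uniformly. Suppose that $f(z_0)\notin D$. Orthogonality to $f(z_0)$ imposes at most two real linear conditions, so some $\alpha\in\mathbb S$ is orthogonal to $f(z_0)$. By (a), the forms $q(\alpha,\sigma_n)$ have zeros $z_n\to z_0$. After extracting a subsequence and possibly changing the sign of $\alpha$, we have $f_n(z_n)\in D_\alpha^+$.

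These points leave every compact subset of the Stein manifold $D_\alpha^+$, so some holomorphic function $\varphi$ is unbounded on them. But the power sums $T_{\alpha,\varphi^j}(f_n)$, for $1\leqslant j\leqslant k$, are bounded, because $\sigma_n$ lies in the hull of $K$. By Newton's identities, the $k$ values of $\varphi\circ f_n$ on $\fa_\alpha(f_n)$ are bounded as well. This is a contradiction, and thus $\sigma\in\widehat\cH_d$.
\end{proof}

\section{Families of \texorpdfstring{$\Kt$}{K3} surfaces}

In this section, $M$ parametrizes marked $\Kt$ surfaces and $\Delta$ is the set of roots.

\begin{thm}\label{thm K3}
Every connected component of $\cM_d$ and of $\cN_d$ is Stein.
\end{thm}

We will use the theorem of Docquier and Grauert \cite{DG} in the following form. Let $X$ be a connected Hausdorff manifold with a local biholomorphism to a Stein manifold. If every point of the target has a neighborhood whose preimage has Stein components, then $X$ is Stein.

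\subsection{Sign functions of chambers}

A triple $(\delta_1,\delta_2,\delta_3)$ of roots is \emph{balanced} if $a_1\delta_1+a_2\delta_2+a_3\delta_3=0$ for some $a_1,a_2,a_3>0$. The next lemma is a form of the classical characterization of inversion sets in root systems; compare \cite{Pap}. We include a proof because $\Delta_x$ may be infinite.

\begin{lem}\label{lem roots}
Let $x\in D$. Let $\eps:\Delta_x\to\{\pm1\}$ be an odd function which agrees with the sign function of some chamber outside a finite set. Then $\eps$ is the sign function of a chamber if and only if there is no balanced triple in $\Delta_x$ on which $\eps$ is identically $+1$.
\end{lem}

\begin{proof}
The condition is clearly necessary. Assume that it holds. Choose a chamber $K$ minimizing the cardinality of the set $S$ of roots $\delta\in\Delta_x$ which are positive on $K$ and satisfy $\eps(\delta)=-1$. This set is finite. Suppose that it contains a root $\gamma$.

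The reflection $s(\beta)=\beta+q(\beta,\gamma)\gamma$ preserves $\Delta_x$ and $\Pos_x$, so $sK$ is a chamber. Let $I$ be the set of roots in $\Delta_x$ which are positive on $K$ and negative on $sK$. It is finite by Lemma \ref{lem signs}(3). The map $\beta\mapsto\beta':=-s(\beta)$ is an involution of $I$ whose only fixed point is $\gamma$.

For $\beta\in I$, the sum $\beta+\beta'$ is a multiple of $\gamma$, and pairing with $K$ shows that it is a positive multiple. So $(\beta,\beta',-\gamma)$ is balanced. Since $\eps(-\gamma)=+1$, at least one of $\beta$ and $\beta'$ lies in $S$. Together with $\gamma\in S$, this gives $2|S\cap I|>|I|$. Replacing $K$ by $sK$ changes $|S|$ into $|S|+|I|-2|S\cap I|<|S|$, which contradicts minimality. Hence $S$ is empty.
\end{proof}

\subsection{Proof of Theorem \ref{thm K3}}

Let $f_0\in\cH_d$. By Theorem \ref{thm lift}, there are a ball $U$ around $f_0$ and a lift $u:U\times\PP^1\to M$ of the evaluation map. Let $\cV$ be a connected component of $\rho^{-1}(U)$. We will show that $\cV$ is Stein. The statement for $\cM_d$ then follows from Proposition \ref{prop H stein} and the Docquier--Grauert theorem, and the statement for $\cN_d$ from Snow's theorem.

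Choose a holomorphic section $f\mapsto\sigma_f$ of $\widehat\cH_d$ over $U$, and put $Q_\delta(f):=q(\delta,\sigma_f)\in V_d$.

\medskip
\noindent\emph{Step 1: a Stein manifold of candidate signs.}
For $v\in\cV$ above $f$, the number $e_\delta:=e_\delta(u(f,\cdot),v)$ does not depend on $v$, by Lemma \ref{lem e}. The set $S:=\{\delta\mid e_\delta>0\}$ is finite, by Lemma \ref{lem signs}(3) and the compactness of $\PP^1$.

Choose one root $\delta$ in each pair $\pm\delta$ with $0<e_\delta<d$, and set
\[ X_\delta:=\{(A_\delta,A'_\delta)\in V_{e_\delta}\times V_{d-e_\delta}\mid\Res(A_\delta,A'_\delta)\neq0\}/\C^*, \]
where $\C^*$ acts with weights $(1,-1)$. This is an affine manifold, and the product map $X_\delta\to V_d$ is a local biholomorphism. Define
\[ Y:=\Big\{(f,(A_\delta,A'_\delta)_\delta)\in U\times\prod_\delta X_\delta\ \Big|\ A_\delta A'_\delta=Q_\delta(f)\text{ for all chosen }\delta\Big\}. \]
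Then $Y\to U$ is a local biholomorphism. Moreover, $Y$ is Stein, being a closed submanifold of a Stein manifold.

Let $y\in Y$ lie above $f$, and let $z\in\PP^1$. We define an odd function $\eps_{y,z}$ on $\Delta_{f(z)}$ by modifying the sign function of $u(f,z)$. We reverse its values at $\pm\delta$ when $e_\delta=d$, and also when $0<e_\delta<d$ and $A_\delta(z)=0$. For each root $\delta$, the function $(y,z)\mapsto\eps_{y,z}(\delta)$ is locally constant on
\[ Z_\delta:=\{(y,z)\in Y\times\PP^1\mid Q_\delta(f)(z)=0\}. \]
This follows from Lemma \ref{lem signs}(1) and the coprimality of $A_\delta$ and $A'_\delta$.

Let $Y^\circ$ be the set of $y\in Y$ such that, for every $z$, the function $\eps_{y,z}$ is the sign function of a point $v_y(z)\in\cP^{-1}(f(z))$. This point is then unique.

\medskip
\noindent\emph{Step 2: $Y^\circ$ is open, and $\cV$ is one of its components.}
Let $y_0\in Y^\circ$ and $z_0\in\PP^1$. Let $w$ be the lift of $(y,z)\mapsto f(z)$, defined near $(y_0,z_0)$, which takes the value $v_{y_0}(z_0)$ at that point. By Lemma \ref{lem signs}(3), there is a finite set $S'\supset S$ outside which the signs of $w$ and $u$ agree near $(y_0,z_0)$. For $\delta\in S'$, there are two cases. If $(y_0,z_0)\notin Z_\delta$, then $\delta$ plays no role near this point. Otherwise $\eps_\delta(w(y,z))$ and $\eps_{y,z}(\delta)$ agree at $(y_0,z_0)$, and both are locally constant on $Z_\delta$.

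Hence $\eps_{y,z}$ is the sign function of $w(y,z)$ for all $(y,z)$ near $(y_0,z_0)$. As $\PP^1$ is compact, $Y^\circ$ is open and $(y,z)\mapsto v_y(z)$ is continuous. So $y\mapsto v_y$ is a local biholomorphism $Y^\circ\to\rho^{-1}(U)$ over $U$.

This map is injective, because the divisor of $A_\delta$ is the part of the divisor of $Q_\delta(f)$ where the signs of $v_y$ and $u$ differ. By Definition \ref{def e} and Lemma \ref{lem signs}(2), the same recipe gives a preimage for every point of $\cV$. Thus $\cV$ is isomorphic to a connected component of $Y^\circ$.

\medskip
\noindent\emph{Step 3: $Y^\circ$ is locally pseudoconvex.}
For a balanced triple $\tau=(\delta_1,\delta_2,\delta_3)$, let $Z_\tau$ be the set of points of
\[ Z_{\delta_1}\cap Z_{\delta_2}\cap Z_{\delta_3}=Z_{\delta_1}\cap Z_{\delta_2} \]
at which the three signs $\eps_{y,z}(\delta_i)$ equal $+1$. It is open and closed in this intersection. So it is an analytic set, defined near each of its points by two equations. Its projection $Y_\tau\subset Y$ is analytic by Remmert's theorem. Lemma \ref{lem roots} gives
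\[ Y^\circ=\bigcap_\tau\,(Y\setminus Y_\tau). \]

We claim that $\dim_yY_\tau\geqslant\dim_yY-1$ at every $y\in Y_\tau$. If the fiber of $Z_\tau$ over $y$ is finite, this holds because $Z_\tau$ has codimension at most two in $Y\times\PP^1$. Otherwise the fiber is all of $\PP^1$. The closed set $(Z_{\delta_1}\cap Z_{\delta_2})\setminus Z_\tau$ then misses all nearby fibers. Near $y$, the set $Y_\tau$ is therefore the zero set of the single function $\Res(Q_{\delta_1}(f),Q_{\delta_2}(f))$. This proves the claim.

Consequently, $Y_\tau$ is the union of a hypersurface and of connected components of $Y$. Its complement in any coordinate ball of $Y$ is pseudoconvex. The interior of an intersection of pseudoconvex open sets is pseudoconvex \cite[\S2.6]{Hor}. Since $Y^\circ$ is open, it meets every coordinate ball in a pseudoconvex set. By the Docquier--Grauert theorem, the components of $Y^\circ$ are Stein. In particular, $\cV$ is Stein.\qed

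\section{Families of fourfolds of \texorpdfstring{$\Kt^{[2]}$}{K3[2]}-type}

In this section, $M$ parametrizes marked fourfolds of $\Kt^{[2]}$-type.

A positive $3$-plane $W\subset\Lambda_\R$ defines a conic $T_W:=D\cap\PP(W_\C)$. For $x\in T_W$, let $\kappa_W(x)$ be the vector of square $1$ in $W\cap\Pos_x$. If $W$ is orthogonal to no element of $\Delta$, then $\kappa_W(x)$ lies on no wall. The chambers containing these vectors define a lift of $T_W$, which classifies a twistor family \cite[1.13]{Huy}. All twistor families arise in this way.

The planes $W$ in question form the complement of a locally finite union of submanifolds of real codimension three, so they form a connected set. By stability, the twistor families therefore lie in a single connected component $\cM^{\mathrm{tw}}$ of $\cM_2$.

\begin{thm}\label{thm K32}
Neither $\cM^{\mathrm{tw}}$ nor $\cM^{\mathrm{tw}}/\PGL$ is Stein.
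\end{thm}

\subsection{Six MBM classes}

We first find a configuration for which the analogue of Lemma \ref{lem roots} fails.

\begin{lem}\label{lem six}
There is a primitive negative definite sublattice $N\subset\Lambda$ of rank $5$ such that
\[ N\cap\Delta=\{\pm v_1,\dots,\pm v_6\},\qquad v_1+\dots+v_6=0, \]
and the $v_i$ span $N_\R$.
\end{lem}

\begin{proof}
Let $L$ be the even lattice with basis $h,s_1,\dots,s_5$ and products
\[ q(h)=2,\qquad q(h,s_i)=1,\qquad q(s_i)=-2,\qquad q(s_i,s_j)=1\quad(i\neq j). \]
With $s_6:=3h-s_1-\dots-s_5$, these formulas hold for all $1\leqslant i,j\leqslant6$. The vectors $v_i:=2s_i-h$ are orthogonal to $h$ and have sum zero. They satisfy $q(v_i)=-10$ and $q(v_i,v_j)=2$ for $i\neq j$.

Let $N$ be the orthogonal complement of $h$ in $L$. Its elements are the vectors
\[ w_b:=\tfrac12\sum_{i=1}^6b_iv_i,\qquad b\in\Z^6,\quad \textstyle\sum b_i\text{ even}, \]
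and one computes
\[ q(w_b,w_c)=-3\sum b_ic_i+\tfrac12\Big(\sum b_i\Big)\Big(\sum c_i\Big). \]
By the Cauchy--Schwarz inequality, $q(w_b)<0$ unless all the $b_i$ are equal, in which case $w_b=0$. So $N$ is negative definite and $L$ has signature $(1,5)$.

An even lattice embeds primitively into an indefinite even unimodular lattice of at least twice its rank whenever the signatures allow it \cite[Theorem 1.12.4]{Nik}. We embed $L$ primitively into the even unimodular lattice of signature $(4,20)$. The orthogonal complement of $h$ there is isometric to $\Lambda$, and it contains $N$ as a primitive sublattice. For $\lambda\in\Lambda$, we have $q(v_i,\lambda)=2q(s_i,\lambda)\in2\Z$. Hence $v_i\in\Delta$ by \eqref{eq mbm}.

Conversely, let $w_b\in\Delta$. After adding a constant to all the $b_i$ and possibly changing the sign, we may assume that $\sum b_i\in\{0,2\}$. If $\sum b_i=0$, then $q(w_b)$ is divisible by $3$, which is excluded by \eqref{eq mbm}. If $\sum b_i=2$, then $q(w_b)=2-3\sum b_i^2$, which forces $q(w_b)=-10$ and $\sum b_i^2=4$. Up to a permutation, either $b=(2,0,0,0,0,0)$ and $w_b=v_1$, or $b=(1,1,1,-1,0,0)$. In the second case, $q(w_b,w_c)=3$ for $c=(0,0,0,1,-1,0)$, so $w_b\notin\Delta$.
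\end{proof}

\subsection{Proof of Theorem \ref{thm K32}}

Choose a very general positive $3$-plane $W\subset N_\R^\perp$, so that $W^\perp\cap\Lambda=N$. Let $f_0\in\cH_2$ be a parametrization of $T_W$.

\medskip
\noindent\emph{Step 1: lifts near $T_W$.}
Extend $\kappa_W$ to a continuous choice of $\kappa(x)\in\Pos_x$ on a neighborhood $O$ of $T_W$, and fix a Euclidean norm on $\Lambda_\R$. By finiteness, a positive $3$-plane close to $W$ is orthogonal to no element of $\Delta\setminus\{\pm v_i\}$. After shrinking $O$, there is thus $r>0$ with the following property. For $x\in O$, the open ball $\mathbb B_x\subset x^\perp$ of center $\kappa(x)$ and radius $r$ lies in $\Pos_x$ and meets no wall other than the $v_i^\perp$. Lemma \ref{lem signs}(2) then gives:
\begin{itemize}
\item[$(*)$] A point of $\cP^{-1}(x)$ whose Kähler cone meets $\mathbb B_x$ is determined by its signs on those $v_i$ which lie in $x^\perp$.
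\end{itemize}

Let $\eta\in\{\pm1\}^6$ be non-constant. Up to a scalar, the only linear relation among the $v_i$ is $\sum v_i=0$. So there is a vector $w_\eta\in N_\R$ of norm less than $r$ such that $q(w_\eta,v_i)$ has sign $\eta_i$ for all $i$. Let $\kappa_\eta(x)$ be the $q$-orthogonal projection of $\kappa(x)+w_\eta$ to $x^\perp$. For $x\in T_W$, this vector lies in $\mathbb B_x$ and $q(\kappa_\eta(x),v_i)$ has sign $\eta_i$. After shrinking $O$, the same holds for all $x\in O$.

Thus $\kappa_\eta(x)$ lies in a chamber $K(m_\eta(x))$. By stability, $m_\eta:O\to M$ is a continuous section of $\cP$.

\medskip
\noindent\emph{Step 2: a connected parameter space.}
Choose a holomorphic section $f\mapsto\sigma_f$ of $\widehat\cH_2$ near $f_0$, and put $Q_i(f):=q(v_i,\sigma_f)$. We obtain a map $(Q_1,\dots,Q_6)$ to the $15$-dimensional space
\[ E:=\{(Q_1,\dots,Q_6)\in V_2^6\mid Q_1+\dots+Q_6=0\}, \]
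which sends $f_0$ to $0$.

This map is a submersion at $f_0$. Indeed, the coordinates of $\sigma_{f_0}$ span $V_2$, so the linear map $\xi\mapsto q(\sigma_{f_0},\xi)$ from $\Lambda_\C\otimes V_2$ to $V_4$ is onto. Its kernel is therefore the tangent space of $\widehat\cH_2$. This kernel contains $N_\C\otimes V_2$, which maps isomorphically to $E$. We may thus choose a neighborhood $U$ of $f_0$ which is the product of a ball and of a ball around $0$ in $E$, the second projection being $(Q_1,\dots,Q_6)$. We also require that $f(\PP^1)\subset O$ for all $f\in U$. Define
\[ Y:=\{(f,z_1,\dots,z_6)\in U\times(\PP^1)^6\mid z_i\text{ is a simple zero of }Q_i(f)\text{ for all }i\}, \]
and denote by $z_i'$ the other zero of $Q_i(f)$.

The manifold $Y$ is a covering of degree $2^6$ of the complement in $U$ of the six discriminant hypersurfaces. A general point of the $i$-th hypersurface lies on none of the others. A small loop around the hypersurface at such a point exchanges $z_i$ and $z_i'$ and fixes the other zeros. Hence $Y$ is connected. Consider the analytic subset
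\[ Y_0:=\{z_1=\dots=z_6\}\cup\{z_1'=\dots=z_6'\}\subset Y. \]
The elements of $E$ whose entries have a common zero form a subset of dimension $11$, so $Y_0$ has codimension at least four. Moreover, the locus $z_1=\dots=z_6$ is not empty. To see this, take $Q_i=c_i\zeta_0\zeta_1$, where $\zeta_0,\zeta_1$ are homogeneous coordinates and the $c_i$ are small, non-zero and of sum zero.

\medskip
\noindent\emph{Step 3: a map $Y\setminus Y_0\to\cM^{\mathrm{tw}}$.}
Let $y=(f,z_1,\dots,z_6)\in Y\setminus Y_0$ and $z\in\PP^1$. Since $y\notin Y_0$, there is a non-constant $\eta$ such that $\eta_i=+1$ whenever $z=z_i$ and $\eta_i=-1$ whenever $z=z_i'$. Put
\[ u_y(z):=m_\eta(f(z)). \]
By $(*)$, this point does not depend on $\eta$. The same $\eta$ can be used for all nearby $(y,z)$, so $u_y(z)$ is continuous in $(y,z)$. We obtain a holomorphic map
\[ s:Y\setminus Y_0\to\cM_2,\qquad y\mapsto u_y. \]
Its image lies in a single component, because $Y\setminus Y_0$ is connected.

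To identify this component, take a positive $3$-plane $W'$ close to $W$ which is orthogonal to none of the $v_i$. It is then orthogonal to no element of $\Delta$. Its conic has a parametrization $f\in U$, and $\kappa_{W'}(x)\in\mathbb B_x$ for all $x\in T_{W'}$. The form $Q_i(f)$ vanishes at the two points where $\kappa_{W'}$ is proportional to the orthogonal projection of $v_i$ to $W'$. The product $q(v_i,\kappa_{W'})$ is positive at one of them, which we call $z_i$, and negative at the other. The resulting point $y\in Y$ is not in $Y_0$, since $\sum v_i=0$. By $(*)$, $s(y)$ is the twistor family of $W'$. So $s$ takes its values in $\cM^{\mathrm{tw}}$.

\medskip
\noindent\emph{Step 4: conclusion.}
Suppose that $\cM^{\mathrm{tw}}$ is Stein, hence a closed submanifold of some $\C^n$. As $Y_0$ has codimension at least two, Riemann's second extension theorem extends $s$ to a holomorphic map $Y\to\cM^{\mathrm{tw}}$. By continuity, $\rho\circ s$ is still the projection $Y\to U$. We thus get a lift $u:Y\times\PP^1\to M$ of the map $(y,z)\mapsto f(z)$.

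By Lemma \ref{lem signs}(1), each function $y\mapsto\eps_{v_i}(u(y,z_i))$ is locally constant on $Y$. It equals $+1$ outside $Y_0$, hence everywhere. At a point $y$ with $z_1=\dots=z_6$, a Kähler class of $u(y,z_1)$ therefore pairs positively with all the $v_i$. This contradicts $\sum v_i=0$, so $\cM^{\mathrm{tw}}$ is not Stein.

Finally, $\cH_1$ is empty, so every element of $\cH_2$ is birational onto its image. Hence $\cM^{\mathrm{tw}}$ is a principal $\PGL$-bundle over its quotient. A principal bundle with connected Stein structure group over a Stein manifold is Stein \cite{MM}. The quotient is therefore not Stein either.\qed

\begin{thebibliography}{FHW06}

\bibitem[AV15]{AV} E.~Amerik and M.~Verbitsky, \emph{Rational curves on hyperkähler manifolds}, Int. Math. Res. Not. (2015), 13009--13045.

\bibitem[AV20]{AV2} E.~Amerik and M.~Verbitsky, \emph{Rational curves and MBM classes on hyperkähler manifolds: a survey}, arXiv:2011.08727.

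\bibitem[BK00]{BK} D.~Barlet and V.~Koziarz, \emph{Fonctions holomorphes sur l'espace des cycles: la méthode d'intersection}, Math. Res. Lett. \textbf{7} (2000), 537--549.

\bibitem[BR75]{BR} D.~Burns and M.~Rapoport, \emph{On the Torelli problem for kählerian K-3 surfaces}, Ann. Sci. École Norm. Sup. \textbf{8} (1975), 235--273.

\bibitem[DG60]{DG} F.~Docquier and H.~Grauert, \emph{Levisches Problem und Rungescher Satz für Teilgebiete Steinscher Mannigfaltigkeiten}, Math. Ann. \textbf{140} (1960), 94--123.

\bibitem[FHW06]{FHW} G.~Fels, A.~Huckleberry and J.~A.~Wolf, \emph{Cycle spaces of flag domains}, Progr. Math. 245, Birkhäuser, 2006.

\bibitem[God58]{God} R.~Godement, \emph{Topologie algébrique et théorie des faisceaux}, Hermann, 1958.

\bibitem[GS23]{GS} D.~Greb and M.~Schwald, \emph{Moduli of K3 families over $\PP^1$ and complex-hyperkähler metrics induced by deformed twistor cycles}, arXiv:2311.13420.

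\bibitem[HT09]{HT} B.~Hassett and Y.~Tschinkel, \emph{Moving and ample cones of holomorphic symplectic fourfolds}, Geom. Funct. Anal. \textbf{19} (2009), 1065--1080.

\bibitem[Hol63]{Hol} H.~Holmann, \emph{Komplexe Räume mit komplexen Transformationsgruppen}, Math. Ann. \textbf{150} (1963), 327--360.

\bibitem[H\"or90]{Hor} L.~Hörmander, \emph{An introduction to complex analysis in several variables}, third ed., North-Holland, 1990.

\bibitem[Huc10]{Huc} A.~Huckleberry, \emph{Hyperbolicity of cycle spaces and automorphism groups of flag domains}, arXiv:1003.5974.

\bibitem[HW03]{HW} A.~Huckleberry and J.~A.~Wolf, \emph{Schubert varieties and cycle spaces}, Duke Math. J. \textbf{120} (2003), 229--249.

\bibitem[Huy99]{Huy} D.~Huybrechts, \emph{Compact hyperkähler manifolds: basic results}, Invent. Math. \textbf{135} (1999), 63--113; erratum, \textbf{152} (2003), 209--212.

\bibitem[Kob98]{Kob} S.~Kobayashi, \emph{Hyperbolic complex spaces}, Springer, 1998.

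\bibitem[KS60]{KS} K.~Kodaira and D.~C.~Spencer, \emph{On deformations of complex analytic structures, III}, Ann. of Math. \textbf{71} (1960), 43--76.

\bibitem[Mar11]{Mar11} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, Complex and differential geometry, Springer, 2011, 257--322.

\bibitem[Mar21]{Mar21} E.~Markman, \emph{On the existence of universal families of marked irreducible holomorphic symplectic manifolds}, Kyoto J. Math. \textbf{61} (2021), 207--223.

\bibitem[MM60]{MM} Y.~Matsushima and A.~Morimoto, \emph{Sur certains espaces fibrés holomorphes sur une variété de Stein}, Bull. Soc. Math. France \textbf{88} (1960), 137--155.

\bibitem[Mon15]{Mon} G.~Mongardi, \emph{A note on the Kähler and Mori cones of hyperkähler manifolds}, Asian J. Math. \textbf{19} (2015), 583--591.

\bibitem[Nik80]{Nik} V.~V.~Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR Izv. \textbf{14} (1980), 103--167.

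\bibitem[Pap94]{Pap} P.~Papi, \emph{A characterization of a special ordering in a root system}, Proc. Amer. Math. Soc. \textbf{120} (1994), 661--665.

\bibitem[Phi25]{Phi} B.~Philippe, \emph{Hyperbolicity properties of moduli spaces of marked hyperkähler manifolds}, arXiv:2512.03638.

\bibitem[Sno82]{Sno} D.~M.~Snow, \emph{Reductive group actions on Stein spaces}, Math. Ann. \textbf{259} (1982), 79--97.

\bibitem[Ver13]{Ver} M.~Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperkähler manifolds}, Duke Math. J. \textbf{162} (2013), 2929--2986.

\end{thebibliography}

\end{document}
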